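\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\ \rule{2mm}{2mm}\medskip}

\begin{document}

\title{\textbf{Global Regularity and Laminarization of}\\
\textbf{MHD Duct Flows in a Strong Transverse Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional equations of viscous, resistive
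magnetohydrodynamics in a duct, a channel or a ring of arbitrary
Lipschitz cross-section, placed in a uniform transverse magnetic
field. The velocity vanishes on the walls, which may be insulating or
have any finite conductivity, and the magnetic field extends into the
surrounding vacuum. If the imposed field is strong enough, depending
only on the size of the initial data and of the driving force, we
prove that the solution stays regular for all times and converges to
the unique steady flow. We also identify the limit of the solution as
the field strength goes to infinity.
\end{abstract}

\section{Introduction}

It has been expected since the work of Kraichnan \cite{kraichnan} that
a strong magnetic field weakens the nonlinear interactions in a
conducting fluid and prevents the formation of singularities. In the
whole space this is now a theorem. Global solutions with large data
were constructed by Bardos, Sulem and Sulem \cite{bss} for the ideal
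equations, by Cai, Cui, Jiang and Liu \cite{ccjl} when the viscosity
and the resistivity are equal, and recently by Jiang, Ren and Zhou
\cite{jrz} for arbitrary positive diffusivities. These results rest on
the fact that Alfv\'en waves travelling in opposite directions
separate quickly. We refer to \cite{jj} for the non-resistive system,
and to \cite{gd} for the two-dimensionalization of periodic flows.

The situation is different when the fluid is confined, because the
waves are reflected and boundary layers form at the walls. The basic
configuration, both in experiments and in the classical theory
\cite{shercliff,hunt}, is a duct in a transverse field. In domains
with boundaries one knows that weak solutions are global, and that
strong solutions exist for short times or for small data
\cite{ls,dl,st}. The stability of the laminar flow has been studied by
the energy method, see e.g.\ \cite{la,mulone}, but an energy estimate
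does not exclude that a large perturbation becomes singular before it
decays. To our knowledge, it was not known whether a strong field
prevents blow-up for the viscous and resistive system in the presence
of no-slip walls, even between two parallel planes.

The purpose of this paper is to show that it does, for ducts of any
cross-section and for arbitrary diffusivities. Let
$\TT=\RR/2\pi\ZZ$. We treat together three geometries, in each of
which the ambient space $X$ carries coordinates $(x_1,x_2,\theta)$
with $\theta\in\TT$, and the imposed field is $Be$, where $B\in\RR$
and $e$ is a constant unit vector.

\medskip\noindent{\bf a)} {\em Ducts.} Here $X=\RR^2\times\TT$, the
coordinates are Cartesian, and $e_1>0$. After a rotation of the
cross-section, this covers all directions which are not parallel to
the axis.

\noindent{\bf b)} {\em Channels.} The same, except that $x_2$ is
also a periodic variable, of arbitrary period.

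\noindent{\bf c)} {\em Rings.} Here $X=\RR^3$, $x_1$ is the height,
$x_2>0$ the distance to the vertical axis and $\theta$ the azimuth.
The vector $e$ is vertical, so that $e_1=1$.

\medskip
The fluid occupies $D=\Sigma\times\TT$, where $\Sigma$ is a bounded
Lipschitz domain in the variables $x=(x_1,x_2)$. In case c) we assume
that $\overline\Sigma\subset\{x_2>0\}$. The conducting region is
$K=\Sigma'\times\TT$, where $\Sigma'\supset\Sigma$ is bounded and
measurable, and its resistivity $\rho=\rho(x)$ is a measurable
function bounded from above and from below by positive constants. The
rest of the space is an insulator. Thus $K=D$ corresponds to
insulating walls, and otherwise $K\setminus D$ is a conducting wall.
If $u$ denotes the velocity, extended by zero outside $D$, and $Be+b$
the total magnetic field, the equations are
\begin{equation}\label{MHD}
\begin{array}{ll}
 \partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\curl b\wedge(Be+b)+f,
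 \quad \div u=0 &\hbox{in } D,\\[1mm]
 \partial_tb+\curl\mathcal{E}=0,\quad \div b=0 &\hbox{in } X,\\[1mm]
 \rho\curl b=\mathcal{E}+u\wedge(Be+b) &\hbox{in } K,\\[1mm]
 \curl b=0 &\hbox{in } X\setminus K,
\end{array}
\end{equation}
with $u=0$ on $\partial D$. Here $\nu>0$ is the viscosity, $\mathcal E$
the electric field, and $f\in L^2(D)^3$ a time-independent force, for
instance the pressure gradient which drives the flow along a duct.

We look for $U=(u,b)$ in the space $\cV=V_u\times V_b$, where
\begin{align*}
 V_u&=\{u\in H^1(X)^3\mid \div u=0,\ u=0 \hbox{ a.e.\ outside } D\},\\
 V_b&=\{b\in H^1(X)^3\mid \div b=0,\ \curl b=0 \hbox{ a.e.\ outside } K\},
\end{align*}
and we denote by $H_u$, $H_b$, $\cH$ the closures of $V_u$, $V_b$,
$\cV$ in $L^2$. The weak form of \eqref{MHD} and the definition of
Leray--Hopf solutions are recalled in Section~\ref{reform}. Our main
result is the following.

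\begin{thm}\label{main}
For any $M>0$ there exists $B_0>0$ with the following property. If
$|B|\ge B_0$, $U_0\in\cV$ and $\|U_0\|_{H^1}+\|f\|_{L^2}\le M$, then
system \eqref{MHD} has a unique Leray--Hopf solution with initial data
$U_0$, and
\[
 U\in C^0([0,\infty),\cH)\cap C^0((0,\infty),\cV).
\]
Moreover \eqref{MHD} has a unique steady solution $U_*\in\cV$, and
$\|U(t)-U_*\|_{H^1}=O(e^{-\mu t})$ as $t\to\infty$, where $\mu>0$ does
not depend on $M$ or $B$.
\end{thm}

The solutions of Theorem~\ref{main} do not become small as
$|B|\to\infty$. Indeed, the imposed field has no effect on magnetic
perturbations in the space
\[
 V_0=\{c\in V_b\mid \curl c\wedge e \hbox{ is orthogonal to } V_u\},
\]
because the corresponding force is balanced by the pressure. In a duct
with $e_2=0$, for example, $V_0$ contains the field generated by any
axial current $J(x_2)\mathbf{1}_D$ with zero integral. Our second
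result shows that this part of the data, and only this part, survives
in the limit.

\begin{thm}\label{limit}
Fix $U_0=(u_0,b_0)\in\cV$ and $f\in L^2(D)^3$. For any $T>0$ we have,
as $|B|\to\infty$, $u\to0$ strongly in $L^2((0,T),L^2)$ and
$b\rightharpoonup\bar b$ weakly in $L^2((0,T),H^1)$. Here
$\bar b\in L^2((0,\infty),V_0)$ is the solution of the linear equation
\begin{equation}\label{limeq}
 \ddt\int_X\bar b\cdot c+\int_K\rho\curl\bar b\cdot\curl c=0,\qquad
 \int_X\bar b(0)\cdot c=\int_Xb_0\cdot c,\qquad c\in V_0.
\end{equation}
\end{thm}

The general scheme of the proof is borrowed from the theory of rapidly
rotating fluids \cite[Chapter~5]{cdgg}, see also \cite{grm}: the
solution is split into a linear part with truncated frequencies and a
remainder which stays small. In our case there is no dispersion, and
the linear part is large. We use instead three observations. First,
translations in $\theta$ commute with the linearized equations, so
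that anisotropic spaces in the spirit of \cite{iftimie} give estimates
which are uniform in $B$. Second, the walls absorb all Alfv\'en waves,
which makes the {\em velocity} small in $L^2$. This is reminiscent of
the damping of acoustic waves discovered in \cite{dglm}, but no
condition on the shape of the domain is needed here. Third, the
induction equation contains no pressure, and therefore controls the
derivative of $u$ along the field lines up to the boundary. This
upgrades the smallness of $u$ to a scale-invariant norm. Since every
nonlinear term in the energy estimates contains a velocity, no
smallness of $b$ is required.

\medskip
A few comments on the hypotheses are in order.

\noindent{\bf 1)} Only the vessel is symmetric. The data and the force
are fully three-dimensional, and the data need not be prepared in any
way. The cross-section may have corners, holes, or sides parallel to
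the field. We never compute the boundary layers.

\noindent{\bf 2)} The threshold $B_0$ depends on $M$, $\nu$, $\rho$
and the geometry. It is not explicit, because
Proposition~\ref{absorb} is proved by a compactness argument.

\noindent{\bf 3)} The proof uses that $b$ is in $H^1$ across the wall.
This holds for all finite conductivities, but not for an idealized
perfect conductor, which is not covered.

\noindent{\bf 4)} The absorption of waves does not rely on the
symmetry of the vessel, but our nonlinear estimates do. We do not know
whether Theorem~\ref{main} holds in a general bounded container, or
even in a ball.

\medskip
Section~\ref{cauchy} contains the construction of global solutions.
The limits $t\to\infty$ and $|B|\to\infty$ are studied in
Section~\ref{asym}. The functional inequalities we need are proved in
Appendix~\ref{appA}, and the absorption estimate in
Appendix~\ref{appB}.

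\section{The Cauchy problem in a strong field}\label{cauchy}

In what follows $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product
and the norm of $L^2(X)$, and $\|\cdot\|_{L^2L^2}$ is the norm of
$L^2((0,\infty),L^2(X))$. The constants $C$ and $\kappa>0$ depend only
on $\nu$, $\rho$ and the geometry, unless a subscript indicates
otherwise. We write $\partial_e=e\cdot\nabla$, and we assume that
$|B|\ge1$.

\subsection{Reformulation and local existence}\label{reform}

For $U=(u,b)$ and $\Phi=(v,c)$ in $\cV$ we set
\[
 a(U,\Phi)=\nu(\nabla u,\nabla v)+\int_K\rho\curl b\cdot\curl c,\qquad
 s(U,\Phi)=(\partial_eb,v)+(\partial_eu,c).
\]
The form $s$ is skew-symmetric. Let $Q$ be the symmetric bilinear map
determined by
\[
 Q(U,U)=\mathbf{1}_D\,(u\otimes u-b\otimes b\,,\ b\otimes u-u\otimes b).
\]
Multiplying the first two equations in \eqref{MHD} by $v$ and $c$
eliminates $p$ and $\mathcal E$, and gives the weak form
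\begin{equation}\label{weak}
 \ddt(U,\Phi)+a(U,\Phi)-Bs(U,\Phi)=(Q(U,U),\nabla\Phi)+(f,v),
 \qquad\Phi\in\cV.
\end{equation}
Integrating by parts we find $(Q(U,U),\nabla U)=0$ for all $U\in\cV$,
hence by polarization
\begin{equation}\label{cancel}
 (Q(W,W),\nabla U)=-2(Q(U,W),\nabla W),\qquad U,W\in\cV.
\end{equation}
A Leray--Hopf solution is a weakly continuous map
$U:[0,\infty)\to\cH$ which belongs to $L^2_{\rm loc}([0,\infty),\cV)$,
solves \eqref{weak}, and satisfies
$\frac12\|U(t)\|^2+\int_0^ta(U,U)\le\frac12\|U(0)\|^2+\int_0^t(f,u)$
for all $t\ge0$.

We express vectors and tensors in the orthonormal frame associated
with $(x_1,x_2,\theta)$, and we denote by $\Pi_k$ the projection onto
the $k$-th Fourier mode in $\theta$. Translations in $\theta$ are
isometries of $X$ which preserve $D$, $K$, $\rho$ and $e$. Thus
$\Pi_k$ acts on (the complexification of) $\cV$ and commutes with
$\nabla$ and with the operators defined by $a$ and $s$. We define
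\[
 \Lambda=\sum_{k\in\ZZ}(1+k^2)^{3/8}\,\Pi_k,\qquad
 [U]_0=\|U\|_{L^4(\Sigma,L^2(\TT))},\qquad [U]=[\Lambda U]_0.
\]
The following inequalities are proved in Appendix~\ref{appA}.

\begin{lm}\label{basic}
For all $U,W\in\cV$ one has
\begin{gather}
 \kappa\|\nabla U\|^2\le a(U,U)\le C\|\nabla U\|^2,\qquad
 \|U\|\le\|\Lambda^{4/3}U\|\le C\|\nabla U\|,\label{poinc}\\
 [U]_0^2\le C\|U\|\,\|\nabla U\|,\label{lady}\\
 \|\Lambda Q(U,W)\|\le C[U][W],\qquad \|Q(U,W)\|\le C[U][W]_0.\label{prod}
\end{gather}
\end{lm}

Accordingly we equip $\cV$ with the norm $\|\nabla U\|$. We shall make
repeated use of the linear problem
\begin{equation}\label{lin}
 \ddt(U,\Phi)+a(U,\Phi)-Bs(U,\Phi)=(G,\nabla\Phi),\qquad\Phi\in\cV.
\end{equation}
By Lions' theorem \cite[Chapter~3]{lm}, for any $U(0)\in\cH$ and any
$G\in L^2L^2$ it has a unique solution in
$C^0([0,\infty),\cH)\cap L^2((0,\infty),\cV)$, which satisfies
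\begin{equation}\label{enid}
 \frac12\ddt\|U\|^2+a(U,U)=(G,\nabla U).
\end{equation}
The same is true with any right-hand side in $L^2((0,\infty),\cV')$.
When $G=0$ we write $U(t)=S_B(t)U(0)$. If
$\|U\|_E^2=\sup_{t\ge0}\|U(t)\|^2+\|\nabla U\|_{L^2L^2}^2$, we thus have
\begin{equation}\label{linest}
 \|U\|_E\le C(\|U(0)\|+\|G\|_{L^2L^2}),\qquad
 \int_0^\infty[U]_0^4\dd t\le C\|U\|_E^4,
\end{equation}
uniformly in $B$. These estimates also apply to $\Lambda U$, which
solves \eqref{lin} with source $\Lambda G$.

We say that a solution of \eqref{weak} is {\em regular} on $[0,T]$ if
$\Lambda U\in C^0([0,T],\cH)\cap L^2((0,T),\cV)$.

\begin{prop}\label{locex}
For any $U_0\in\cV$, equation \eqref{weak} has a solution with
$U(0)=U_0$ which is regular on all compact subintervals of a maximal
interval $[0,T_*)$. If $T_*<\infty$, then
$\int_0^{T_*}[U]^4\dd t=\infty$. Any Leray--Hopf solution with the
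same data coincides with $U$ on $[0,T_*)$. Finally, if
$0\le t_0<t_1<T_*$,
\begin{equation}\label{smooth}
 \int_{t_0}^{t_1}(t-t_0)^2\|\nabla\partial_tU\|^2\dd t\le
 C\exp\Bigl(C\int_{t_0}^{t_1}[U]^4\dd t\Bigr)
 \int_{t_0}^{t_1}\|\partial_tU\|_{\cV'}^2\dd t<\infty,
\end{equation}
and in particular $U\in C^0((0,T_*),\cV)$.
\end{prop}

\proof By \eqref{poinc} we have $\Lambda U_0\in\cH$ and
$\|\Lambda f\|_{\cV'}\le C\|f\|$. The solution of the linear equation
with data $U_0$ and force $f$ is therefore regular, and its norm in
$L^4((0,T),[\,\cdot\,])$ goes to zero with $T$. By \eqref{prod} and
\eqref{linest}, the solution of \eqref{lin} with zero data and
$G=Q(U,W)$ is a bounded bilinear function of $U,W$ in that space.
Picard's iteration gives a local regular solution, for any data with
$\Lambda U_0\in\cH$. If $T_*<\infty$ and
$\int_0^{T_*}[U]^4\dd t<\infty$, then $\Lambda Q(U,U)$ is square
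integrable up to $T_*$. Thus $\Lambda U(t)$ converges in $\cH$ as
$t\to T_*$ and the solution can be continued.

Next, \eqref{lady} and \eqref{prod} imply that
\begin{equation}\label{tri}
 |(Q(U,W),\nabla W)|\le C[U]\,\|W\|^{1/2}\|\nabla W\|^{3/2}.
\end{equation}
Let $U'$ be a Leray--Hopf solution and $W=U'-U$. We follow Serrin's
argument \cite{serrin}. By \eqref{cancel} and \eqref{tri}, the
quantity $\int(Q(U',U'),\nabla\Phi)\dd t$ is continuous with respect
to $\Phi$ in $L^4((0,T),[\,\cdot\,])$. After mollification in time,
each of $U$, $U'$ can thus be used as a test function in the equation
for the other. Adding the energy inequalities and using
\eqref{cancel}, we get
\[
 \frac12\|W(t)\|^2+\int_0^ta(W,W)\le2\int_0^t(Q(U,W),\nabla W),
\]
so that $W=0$ by \eqref{tri} and Gronwall's lemma.

Finally $W_h=h^{-1}(U(\cdot+h)-U)$ solves \eqref{lin} with
$G=Q(U(\cdot+h)+U,W_h)$. Hence
\[
 \ddt\|W_h\|^2+\kappa\|\nabla W_h\|^2\le C([U(\cdot+h)]^4+[U]^4)\|W_h\|^2.
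\]
We multiply by $(t-t_0)^2$ and use the bound
$2(t-t_0)\|W_h\|^2\le\frac\kappa2(t-t_0)^2\|\nabla W_h\|^2+C\|W_h\|_{\cV'}^2$.
Since $\partial_tU\in L^2((0,T),\cV')$ for any $T<T_*$, Gronwall's
lemma gives \eqref{smooth} in the limit $h\to0$.\qed

The rest of this section is devoted to the proof of the following
statement.

\begin{thm}\label{glob}
For any $M\ge1$ and $\epsilon\in(0,1]$ there exists $B_0>0$ such that,
if $|B|\ge B_0$, $U_0\in\cV$ and $\|U_0\|_{H^1}+\|f\|\le M$, then
$T_*=\infty$. Moreover \eqref{weak} has a steady solution $U_*$ such
that
\begin{equation}\label{globest}
 \|\nabla\Lambda U_*\|+\|\Lambda(U-U_*-S_BU_0)\|_E\le\epsilon.
\end{equation}
\end{thm}

\subsection{Absorption of Alfv\'en waves}\label{absorption}

Estimate \eqref{linest} cannot be improved for large $B$, since
$(0,\bar b)$ is barely affected by the field when $\bar b\in V_0$. The
next result shows that the velocity component behaves much better. It
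is stated for complex-valued functions, all forms being extended
sesquilinearly.

\begin{prop}\label{absorb}
There exists a bounded function $\eta(B)>0$, with $\eta(B)\to0$ as
$|B|\to\infty$, such that the following holds. If $\omega\in\RR$,
$F\in\cV'$, and if $U=(u,b)\in\cV$ satisfies
\begin{equation}\label{res}
 i\omega(U,\Phi)+a(U,\Phi)-Bs(U,\Phi)=\langle F,\Phi\rangle,\qquad\Phi\in\cV,
\end{equation}
then $\|u\|\le\eta(B)\|F\|_{\cV'}$.
\end{prop}

The proof is given in Appendix~\ref{appB}. As the bound is uniform in
$\omega$, it carries over to the evolution problem.

\begin{cor}\label{L2small}
Any solution of \eqref{lin} satisfies
$\|u\|_{L^2L^2}\le C\eta(B)^{1/2}(\|U(0)\|+\|G\|_{L^2L^2})$.
\end{cor}

\proof Let $\eta=\eta(B)$, $R=\|U(0)\|+\|G\|_{L^2L^2}$ and
$\chi(t)=\min(t/\eta,1)$. The function $\chi U$, extended by zero for
$t<0$, solves the linear equation on $\RR$ with right-hand side
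$(\chi G,\nabla\Phi)+(\chi'U,\Phi)$, whose norm in $L^2(\RR,\cV')$ is
at most $C\eta^{-1/2}R$. Its Fourier transform in time satisfies
\eqref{res} for almost all $\omega$. By Plancherel's theorem
$\|\chi u\|_{L^2L^2}\le C\eta^{1/2}R$. On the other hand
$\|(1-\chi)u\|_{L^2L^2}\le\eta^{1/2}\|U\|_E\le C\eta^{1/2}R$.\qed

This is not sufficient to control the nonlinear terms, because $u$
could concentrate at small scales. To exclude that possibility we
estimate the energy carried by each slice $\{x_1=y\}$.

\begin{lm}\label{slice}
Let $U$ be a solution of \eqref{lin} with $\partial_tU\in L^2L^2$, and
let $\sigma(y)=\int_{\{x_1=y\}}|u|^2$. For almost all $t>0$,
\begin{equation}\label{sliceest}
 \sup_{y\in\RR}\sigma(y)\le\frac{C}{|B|}\Bigl(\|\partial_tb\|\,\|u\|
 +\|\nabla U\|^2+\|G\|^2\Bigr).
\end{equation}
\end{lm}

\proof Let $\PP$ be the Leray projector of the whole space $X$. If
$\varphi\in H^1(X)^3$ vanishes outside $D$, then $\PP\varphi\in V_b$
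because $\curl\PP\varphi=\curl\varphi$, and
$\|\nabla\PP\varphi\|\le\|\nabla\varphi\|$. We take
$\Phi=(0,\PP\varphi)$ in \eqref{lin}. Since $\partial_eu$ and
$\partial_tb$ are divergence-free in $X$, we obtain
\begin{equation}\label{nopressure}
 |B|\,|(\partial_eu,\varphi)|\le\|\partial_tb\|\,\|\varphi\|+CN\|\nabla\varphi\|,
 \qquad N=\|\nabla U\|+\|G\|.
\end{equation}
The point is that $\varphi$ need not be divergence-free.

Let $h=1/|B|$ and $m=\sup\sigma$, which is finite since $u\in H^1$. We
choose $\varphi=\chi(x_1)u$, where $\chi$ vanishes for $x_1\le y$,
equals $1$ for $x_1\ge y+h$, and is affine in between. Then
\[
 (\partial_eu,\varphi)=-\frac{e_1}{2h}\int_y^{y+h}\sigma(y')\dd y',\qquad
 \|\nabla\varphi\|\le\|\nabla u\|+(m/h)^{1/2}.
\]
Moreover $\sigma(y)\le2\sigma(y')+2h\|\nabla u\|^2$ for
$y'\in[y,y+h]$. Averaging over $y'$, using \eqref{nopressure}, and
taking the supremum over $y$, we find
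\[
 m\le Ch\bigl(\|\partial_tb\|\,\|u\|+N^2\bigr)+CN(hm)^{1/2},
\]
and \eqref{sliceest} follows from Young's inequality.\qed

\begin{prop}\label{L4small}
Assume that $U$ solves \eqref{lin} and that
\begin{equation}\label{class}
 \|U\|_E+|B|^{-1}\|\partial_tU\|_E+\|G\|_{L^2L^2}\le R.
\end{equation}
Then
\begin{equation}\label{L4est}
 \sup_{t\ge0}\|\nabla U(t)\|^2\le2|B|R^2,\qquad
 \int_0^\infty[u]_0^4\dd t\le CR^4\bigl(\eta(B)^{1/2}+|B|^{-1/2}\bigr).
\end{equation}
\end{prop}

\proof The first bound holds because
$\|\nabla U(t)\|^2\le2\int_t^\infty\|\nabla U\|\,\|\nabla\partial_tU\|$.
Let $g(x)=\int_\TT|u(x,\theta)|^2\dd\theta$. Since
$\sup_{x_2}g\le C\int(g+|\partial_2g|)\dd x_2$, we have
\[
 [u]_0^4=\int g^2\dd x\le\Bigl(\sup_{x_1}\int g\dd x_2\Bigr)
 \int\sup_{x_2}g\dd x_1\le C(\sup\sigma)\,\|u\|\,\|\nabla u\|.
\]
We insert \eqref{sliceest} and integrate in time. This yields
\begin{align*}
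 \int_0^\infty[u]_0^4\dd t&\le\frac{C}{|B|}\sup_{t\ge0}\bigl(\|\partial_tb\|\,\|u\|\bigr)
 \,\|u\|_{L^2L^2}\|\nabla u\|_{L^2L^2}\\
 &\quad+\frac{C}{|B|}\sup_{t\ge0}\bigl(\|u\|\,\|\nabla u\|\bigr)
 \bigl(\|\nabla U\|_{L^2L^2}^2+\|G\|_{L^2L^2}^2\bigr).
\end{align*}
The first term is at most $CR^4\eta(B)^{1/2}$ by
Corollary~\ref{L2small}, and the second one is at most
$CR^4|B|^{-1/2}$ by the first bound in \eqref{L4est}.\qed

\subsection{The approximate solution}\label{approx}

From now on we assume that $\|U_0\|_{H^1}+\|f\|\le M$. We first
construct the steady flow.

\begin{lm}\label{steady}
If $|B|$ is large enough, depending on $M$, equation \eqref{weak} has a
steady solution $U_*$ such that
$\|\nabla\Lambda U_*\|\le CM\eta(B)^{1/8}$.
\end{lm}

\proof By the Lax--Milgram theorem, the operator $L:\cV\to\cV'$ defined
by $a-Bs$ is invertible, uniformly in $B$, and it commutes with
$\Lambda$. Let $U_f=(u_f,b_f)=L^{-1}(f,0)$. Proposition~\ref{absorb}
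with $\omega=0$ gives
\[
 \kappa\|\nabla U_f\|^2\le(f,u_f)\le C\eta(B)\|f\|^2.
\]
On the other hand $\|\Lambda^{4/3}f\|_{\cV'}\le C\|f\|$ by
\eqref{poinc}, so that $\|\nabla\Lambda^{4/3}U_f\|\le C\|f\|$. By
interpolation $\|\nabla\Lambda U_f\|\le CM\eta(B)^{1/8}$. Finally
Lemma~\ref{basic} implies that
$\|\Lambda Q(U,W)\|\le C\|\nabla\Lambda U\|\,\|\nabla\Lambda W\|$, and
the steady equation can be solved by a contraction argument in the
ball $\|\nabla\Lambda U\|\le2\|\nabla\Lambda U_f\|$.\qed

Let $A$ be the positive self-adjoint operator in $\cH$ associated with
the form $a$, and let $P_\lambda$ be its spectral projection onto
$[0,\lambda]$, where $\lambda\ge1$. By \eqref{poinc} we have
$A\ge\kappa(1+k^2)$ on the range of $\Pi_k$. Thus $P_\lambda U_0$
contains only Fourier modes with $|k|\le C\lambda^{1/2}$. In addition
$\|(1-P_\lambda)U_0\|\le CM\lambda^{-1/2}$ and
$\|\nabla(1-P_\lambda)U_0\|\le CM$, whence by interpolation
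\begin{equation}\label{tail}
 \|\Lambda(1-P_\lambda)U_0\|\le CM\lambda^{-1/8}.
\end{equation}
Given $\delta\in(0,1]$, we set $\chi(t)=\min(|B|t/\delta,1)$ and we
define $U^j=(u^j,b^j)$, $j=1,2$, as follows:
$U^1=S_BP_\lambda U_0$, and $U^2$ is the solution of \eqref{lin} with
zero initial data and source $\chi Q(U^1,U^1)$.

\begin{lm}\label{iterates}
If $|B|\ge\lambda$, then
\begin{equation}\label{U1est}
 \|\Lambda U^1\|_E\le CM,\qquad
 \|(1-\chi)\Lambda Q(U^1,U^1)\|_{L^2L^2}\le C_{M,\lambda}\,\delta^{1/2}.
\end{equation}
Moreover, for fixed $M$, $\lambda$, $\delta$, one has
$\|\Lambda U^2\|_E\to0$ as $|B|\to\infty$, uniformly in $U_0$.
\end{lm}

\proof Both $U^1$ and $U^2$ contain only modes with
$|k|\le C\lambda^{1/2}$, so that the operator $\Lambda$ can be inserted
or removed at the cost of a factor $C_\lambda$. The first bound in
\eqref{U1est} follows from \eqref{linest}. Since $P_\lambda U_0$ is in
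the domain of $A$ and $|s(U,\Phi)|\le\|\nabla U\|\,\|\Phi\|$, the
derivative $\partial_tU^1$ solves the homogeneous linear equation with
data of norm at most $C(\lambda+|B|)M$ in $\cH$. Therefore $U^1$
satisfies \eqref{class} with $R=CM$. By \eqref{lady} and
\eqref{L4est},
\[
 \int_0^{\delta/|B|}[U^1]^4\dd t\le C_\lambda\frac{\delta}{|B|}
 \sup_{t\ge0}\|U^1\|^2\|\nabla U^1\|^2\le C_\lambda M^4\delta,
\]
which proves the second bound in \eqref{U1est}.

The source $G=\chi Q(U^1,U^1)$ vanishes at $t=0$, and
$\partial_tG=\chi'Q(U^1,U^1)+2\chi Q(U^1,\partial_tU^1)$. In view of
\eqref{prod} and \eqref{linest} we have
\[
 \|G\|_{L^2L^2}+|B|^{-1}\|\partial_tG\|_{L^2L^2}\le C_{M,\lambda}/\delta.
\]
As $\partial_tU^2$ solves \eqref{lin} with zero data and source
$\partial_tG$, we see that $U^2$ satisfies \eqref{class} with
$R=C_{M,\lambda}/\delta$. Proposition~\ref{L4small} now shows that,
uniformly in $U_0$,
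\begin{equation}\label{velsmall}
 \int_0^\infty\bigl([u^1]^4+[u^2]^4\bigr)\dd t
 \xrightarrow[|B|\to\infty]{}0.
\end{equation}

It remains to use the structure of $Q$. The only term in $Q(U^1,U^1)$
which does not contain $u^1$ is $b^1\otimes b^1$, and this term is
tested against a velocity. Integrating by parts and using the
embedding $H^{3/4}(\TT)\hookrightarrow L^\infty(\TT)$, we find
\[
 |(b^1\otimes b^1,\nabla u^2)|=|((b^1\cdot\nabla)b^1,u^2)|
 \le C[b^1]\,\|\nabla b^1\|\,[u^2]_0.
\]
The energy identity \eqref{enid} for $U^2$ therefore implies
\[
 \|U^2\|_E^2\le C\int_0^\infty[U^1]\Bigl([u^1]\,\|\nabla U^2\|
 +[u^2]\,\|\nabla U^1\|\Bigr)\dd t.
\]
Here $[U^1]$ is bounded in $L^4(0,\infty)$ and $\|\nabla U^j\|$ in
$L^2(0,\infty)$, independently of $B$. The right-hand side thus
converges to zero by \eqref{velsmall} and H\"older's inequality.\qed

\subsection{Global existence}\label{global}

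\noindent\textbf{Proof of Theorem~\ref{glob}.} The parameters will be
chosen in the order $\lambda$, $\delta$, $B$. We always take $|B|$ so
large that Lemmas~\ref{steady} and~\ref{iterates} apply and that
$\|\Lambda U^2\|_E\le1$. Let $Y=U^1+U^2$, so that
$\|\Lambda Y\|_E\le CM$. On $[0,T_*)$ we decompose
\[
 U=U_*+Y+W.
\]
The remainder $W$ solves \eqref{lin} with data
$W(0)=(1-P_\lambda)U_0-U_*$ and source
\[
 G=G^0+Q(2Y+W,W)+2Q(U_*,W),
\]
where
\[
 G^0=(1-\chi)Q(U^1,U^1)+Q(2U^1+U^2,U^2)+2Q(U_*,Y).
\]
Let $r=\|\Lambda W(0)\|+\|\Lambda G^0\|_{L^2L^2}$. By
Lemma~\ref{basic} we have $[Z]\le C\|\nabla\Lambda Z\|$ whenever
$\Lambda Z\in\cV$. Using this for $Z=U_*$ and $Z=Y$, together with
\eqref{tail} and \eqref{U1est}, we obtain
\begin{equation}\label{rest}
 r\le CM\lambda^{-1/8}+C_{M,\lambda}\,\delta^{1/2}
 +CM\bigl(\|\Lambda U^2\|_E+\|\nabla\Lambda U_*\|\bigr).
\end{equation}

We now apply \eqref{enid} to $\Lambda W$. In view of \eqref{prod},
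\[
 \ddt\|\Lambda W\|^2+\kappa\|\nabla\Lambda W\|^2\le C\|\Lambda G^0\|^2
 +C\bigl([Y]^2+[W]^2+[U_*]^2\bigr)[W]^2.
\]
We know that
$[W]^2\le C\|\Lambda W\|\,\|\nabla\Lambda W\|\le C\|\nabla\Lambda W\|^2$.
If $|B|$ is large, the term involving $U_*$ is thus absorbed by the
left-hand side, and Young's inequality gives
\[
 \ddt\|\Lambda W\|^2+\frac\kappa2\|\nabla\Lambda W\|^2\le C\|\Lambda G^0\|^2
 +C\bigl([Y]^4+[W]^4\bigr)\|\Lambda W\|^2.
\]
Let $T$ be the supremum of all $t<T_*$ such that $\int_0^t[W]^4\le1$.
Since $\int_0^\infty[Y]^4\le CM^4$, it follows from Gronwall's lemma
and \eqref{lady} that
\begin{equation}\label{West}
 \sup_{t<T}\|\Lambda W(t)\|^2+\int_0^T\|\nabla\Lambda W\|^2\dd t
 +\Bigl(\int_0^T[W]^4\dd t\Bigr)^{1/2}\le Ce^{CM^4}r^2.
\end{equation}
The constant in \eqref{West} does not depend on $\lambda$, $\delta$ or
$B$. By \eqref{rest} and Lemmas~\ref{steady} and~\ref{iterates}, we can
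make $r$ as small as we wish, uniformly in $U_0$ and $f$, by choosing
first $\lambda$ large, then $\delta$ small, and finally $|B|$ large. If
the right-hand side of \eqref{West} is less than $1/2$, then $T=T_*$ by
continuity, and $T_*=\infty$ by Proposition~\ref{locex}. Finally
\[
 U-U_*-S_BU_0=W+U^2-S_B(1-P_\lambda)U_0,
\]
so that \eqref{globest} follows from \eqref{West}, \eqref{tail} and
the two lemmas.\qed

\section{Asymptotic behavior}\label{asym}

Theorem~\ref{glob} and Proposition~\ref{locex} give the first assertion
of Theorem~\ref{main}. Note that a regular solution satisfies the
energy equality, and is thus itself a Leray--Hopf solution. We now
prove the remaining statements.

\subsection{Convergence to the laminar flow}

Let $Z=U-U_*$. It solves \eqref{lin} with $G=Q(Z,Z)+2Q(U_*,Z)$. Since
$(Q(Z,Z),\nabla Z)=0$, we deduce from \eqref{enid}, \eqref{tri} and
\eqref{poinc} that
\[
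 \frac12\ddt\|Z\|^2+a(Z,Z)=2(Q(U_*,Z),\nabla Z)\le C[U_*]\,\|\nabla Z\|^2.
\]
If $\epsilon$ in \eqref{globest} is small enough, the right-hand side
is at most $\frac12a(Z,Z)$. The same computation applies to the
difference between $U_*$ and any other steady solution in $\cV$, and
shows that this difference vanishes. For the evolution problem we
obtain, using \eqref{poinc} again,
\begin{equation}\label{decay}
 \|Z(t)\|^2+\int_t^\infty\|\nabla Z\|^2\dd t'\le CM^2e^{-2\mu t},
\end{equation}
where $\mu>0$ depends only on $\nu$, $\rho$ and the geometry.

To pass from $L^2$ to $H^1$, we observe that $\int_t^{t+2}[U]^4$ is
bounded uniformly in $t$, by \eqref{globest} and \eqref{linest}.
Moreover the equation for $Z$ gives
\[
 \|\partial_tU\|_{\cV'}\le C|B|\,\|\nabla Z\|
 +C[U+U_*]\,\|Z\|^{1/2}\|\nabla Z\|^{1/2}.
\]
By \eqref{decay}, the norm of $\partial_tU$ in $L^2((t,t+2),\cV')$ is
thus $O(e^{-\mu t})$. Then \eqref{smooth} and \eqref{decay} show that
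the norm of $Z$ in $H^1((t+1,t+2),\cV)$ is $O(e^{-\mu t})$ too. Hence
$\|Z(t)\|_{H^1}=O(e^{-\mu t})$, and Theorem~\ref{main} is proved.\qed

\subsection{The strong field limit}

\noindent\textbf{Proof of Theorem~\ref{limit}.} Since $\epsilon$ is
arbitrary in \eqref{globest}, it is enough to consider the linear
solution $(u^L,b^L)=S_BU_0$. It is bounded in $L^2((0,\infty),\cV)$,
and $u^L\to0$ in $L^2L^2$ by Corollary~\ref{L2small}. Let $\bar b$ be a
weak limit of $b^L$ in $L^2((0,\infty),V_b)$ along some sequence
$|B|\to\infty$.

We first take $\Phi=(v,0)$ in \eqref{lin}, divide by $B$, and pass to
the limit in the sense of distributions. This gives
$(\partial_e\bar b,v)=0$ for all $v\in V_u$. As
$\curl\bar b\wedge e=\partial_e\bar b-\nabla(e\cdot\bar b)$, we conclude
that $\bar b(t)\in V_0$ for almost all $t$. We next take $\Phi=(0,c)$
with $c\in V_0$. The singular term then disappears, because
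$(\partial_eu^L,c)=-(u^L,\partial_ec)=0$. For any
$\phi\in C_0^\infty([0,\infty))$ we thus have
\[
 -\int_0^\infty(b^L,c)\,\phi'\dd t+\int_0^\infty\phi\int_K\rho\curl b^L\cdot\curl c\dd t
 =(b_0,c)\,\phi(0).
\]
In the limit $\bar b$ satisfies \eqref{limeq}. By Lions' theorem this
problem has a unique solution in $L^2((0,\infty),V_0)$, so the whole
family converges.\qed

\appendix
\section{Appendix: Functional inequalities}\label{appA}

\noindent\textbf{Proof of Lemma~\ref{basic}.} A divergence-free field
$b\in H^1(X)^3$ satisfies $\|\nabla b\|=\|\curl b\|$, which gives the
bounds on $a$. Since $V_u\subset V_b$, the second part of
\eqref{poinc} follows by orthogonality once we know that
\begin{equation}\label{modek}
 (1+|k|)\|b\|\le C\|\curl b\|\qquad\hbox{if } b=\Pi_kb\in V_b.
\end{equation}
In a duct or a channel this is clear when $k\neq0$. In a duct with
$k=0$, the Fourier transforms in $x$ of $b$ and $j=\curl b$ satisfy
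$|\hat b(\xi)|=|\hat\jmath(\xi)|/|\xi|$. As $j$ is supported in the
bounded set $\Sigma'$, the function $\hat\jmath$ is Lipschitz with
constant $C\|j\|$, and it vanishes at the origin because $b\in L^2$.
Thus $|\hat b(\xi)|\le C\|j\|$, and \eqref{modek} follows by
considering separately $|\xi|\le1$ and $|\xi|\ge1$. In a channel with
$k=0$, we only have to treat the average of $b$ over $x_2$. This is a
function of $x_1$ whose derivative vanishes outside a fixed bounded
interval. It therefore vanishes there too, and Poincar\'e's inequality
applies.

In a ring, let $\psi=\curl(-\Delta)^{-1}b$. Then $\curl\psi=b$,
$\psi=\Pi_k\psi$, and $\|\psi\|_{L^6}+\|\nabla\psi\|\le C\|b\|$. Since
$K$ is bounded,
\[
 (1+|k|)\|\psi\|_{L^2(K)}\le C\bigl(\|\psi\|_{L^2(K)}+\|\nabla\psi\|\bigr)\le C\|b\|.
\]
As $\|b\|^2=(\curl b,\psi)\le\|\curl b\|\,\|\psi\|_{L^2(K)}$, we obtain
\eqref{modek} again.

To prove \eqref{lady}, let $g(x)=\|U(x,\cdot)\|_{L^2(\TT)}$. In a
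neighborhood of $\overline\Sigma$ the volume element is comparable to
$\mathrm{d}x\dd\theta$, and
$|\nabla g(x)|\le\|\nabla U(x,\cdot)\|_{L^2(\TT)}$. Ladyzhenskaya's
inequality in two dimensions gives
$\|g\|_{L^4(\Sigma)}^2\le C\|U\|\,\|U\|_{H^1}$, and we conclude by
\eqref{poinc}.

Finally, $Q$ has constant coefficients on $D$ in our frame. Since
$H^{3/4}(\TT)$ is an algebra which embeds into $L^\infty(\TT)$, both
estimates in \eqref{prod} are obtained by first fixing $x\in\Sigma$ and
then applying H\"older's inequality in $x$.\qed

\section{Appendix: Absence of undamped waves}\label{appB}

We use the classical fact that, $D$ being a bounded Lipschitz domain,
the divergence-free fields in $C_0^\infty(D)^3$ are dense in $V_u$; see
\cite[Sections III.3 and III.4]{galdi}, where the construction is local
and applies as well with periodic variables. Since $\partial_e$
preserves that class of fields, it follows that
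\begin{equation}\label{deV}
 \partial_ew\in H_u\subset H_b\qquad\hbox{for all } w\in V_u.
\end{equation}

\begin{lm}\label{liouville}
Let $\zeta\in\RR$. If $U=(u,b)\in\cV$ satisfies
$i\zeta(U,\Phi)=s(U,\Phi)$ for all $\Phi\in\cV$, then $u=0$.
\end{lm}

\proof The field $i\zeta b-\partial_eu$ is orthogonal to $V_b$, and it
belongs to $H_b$ by \eqref{deV}. Thus $\partial_eu=i\zeta b$. This
shows that $\partial_eu\in H^1(X)^3$. As $\partial_eu$ is
divergence-free and vanishes outside $D$, we have $\partial_eu\in V_u$,
and therefore $\partial_e^2u\in H_u$ by \eqref{deV}.

Next, $i\zeta u-\partial_eb$ is orthogonal to $V_u$. Multiplying by
$-i\zeta$, we see that the same is true of
$\zeta^2u+\partial_e^2u$. Since this field lies in $H_u$, we conclude
that
\[
 (\partial_e+i\zeta)(\partial_e-i\zeta)u=0\qquad\hbox{in } X.
\]
Now, if $w\in H^1(X)^3$ has compact support and
$\partial_ew=\pm i\zeta w$, then $\partial_e|w|^2=0$, so that
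$e_1\|w\|^2=-\int x_1\partial_e|w|^2=0$. Applying this remark first to
$w=(\partial_e-i\zeta)u$ and then to $w=u$, we obtain $u=0$.\qed

\noindent\textbf{Proof of Proposition~\ref{absorb}.} Taking $\Phi=U$ in
\eqref{res} and keeping the real part, we get
$\|\nabla U\|\le C\|F\|_{\cV'}$. The best constant $\eta(B)$ is
therefore bounded. Assume that it does not converge to zero. Then there
exist $\epsilon>0$ and solutions $U_n=(u_n,b_n)$ of \eqref{res} with
$|B_n|\to\infty$, $\|F_n\|_{\cV'}=1$ and $\|u_n\|\ge\epsilon$. After
extracting a subsequence, $U_n$ converges weakly in $\cV$ to some
$U=(u,b)$. By Rellich's theorem $u_n\to u$ in $L^2$, so that $u\neq0$.

Setting $\zeta_n=\omega_n/B_n$ and dividing \eqref{res} by $B_n$, we
find
\[
 |i\zeta_n(U_n,\Phi)-s(U_n,\Phi)|\le C|B_n|^{-1}\|\nabla\Phi\|,\qquad\Phi\in\cV.
\]
The choice $\Phi=(u_n,0)$ shows that $|\zeta_n|\epsilon^2\le C$. We may
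thus assume that $\zeta_n\to\zeta\in\RR$, and in the limit
$i\zeta(U,\Phi)=s(U,\Phi)$ for all $\Phi\in\cV$. This contradicts
Lemma~\ref{liouville}.\qed

\begin{thebibliography}{99}

\bibitem{bss} C.~Bardos, C.~Sulem and P.-L.~Sulem, Longtime dynamics of
a conductive fluid in the presence of a strong magnetic field,
{\em Trans. Amer. Math. Soc.} {\bf 305} (1988).

\bibitem{ccjl} Y.~Cai, X.~Cui, F.~Jiang and H.~Liu, Small Alfv\'en
number limit for the global-in-time solutions of incompressible MHD
equations with general initial data, {\em Physica D} (2025).

\bibitem{cdgg} J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and
E.~Grenier, {\em Mathematical Geophysics}, Oxford University Press,
2006.

\bibitem{dglm} B.~Desjardins, E.~Grenier, P.-L.~Lions and N.~Masmoudi,
Incompressible limit for solutions of the isentropic Navier--Stokes
equations with Dirichlet boundary conditions, {\em J. Math. Pures
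Appl.} {\bf 78} (1999).

\bibitem{dl} G.~Duvaut and J.-L.~Lions, In\'equations en
thermo\'elasticit\'e et magn\'etohydrodynamique, {\em Arch. Rational
Mech. Anal.} {\bf 46} (1972).

\bibitem{galdi} G.~P.~Galdi, {\em An Introduction to the Mathematical
Theory of the Navier--Stokes Equations}, 2nd edition, Springer, 2011.

\bibitem{grm} Th.~Gallay and V.~Roussier-Michon, Global existence and
long-time asymptotics for rotating fluids in a 3D layer, {\em J. Math.
Anal. Appl.} {\bf 360} (2009).

\bibitem{gd} B.~Gallet and C.~R.~Doering, Exact two-dimensionalization
of low-magnetic-Reynolds-number flows subject to a strong magnetic
field, {\em J. Fluid Mech.} {\bf 773} (2015).

\bibitem{hunt} J.~C.~R.~Hunt, Magnetohydrodynamic flow in rectangular
ducts, {\em J. Fluid Mech.} {\bf 21} (1965).

\bibitem{iftimie} D.~Iftimie, The resolution of the Navier--Stokes
equations in anisotropic spaces, {\em Rev. Mat. Iberoamericana}
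{\bf 15} (1999).

\bibitem{jj} F.~Jiang and S.~Jiang, On magnetic inhibition theory in 3D
non-resistive magnetohydrodynamic fluids: global existence of large
solutions, {\em Arch. Rational Mech. Anal.} {\bf 247} (2023).

\bibitem{jrz} F.~Jiang, X.~Ren and Y.~Zhou, On global-in-time solutions
of incompressible MHD equations with small Alfv\'en numbers,
arXiv:2604.23735.

\bibitem{kraichnan} R.~H.~Kraichnan, Inertial-range spectrum of
hydromagnetic turbulence, {\em Phys. Fluids} {\bf 8} (1965).

\bibitem{ls} O.~A.~Ladyzhenskaya and V.~A.~Solonnikov, Solution of some
non-stationary problems of magnetohydrodynamics for a viscous
incompressible fluid, {\em Trudy Mat. Inst. Steklov} {\bf 59} (1960).

\bibitem{la} R.~J.~Lingwood and T.~Alboussi\`ere, On the stability of
the Hartmann layer, {\em Phys. Fluids} {\bf 11} (1999).

\bibitem{lm} J.-L.~Lions and E.~Magenes, {\em Non-Homogeneous Boundary
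Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{mulone} G.~Mulone, Monotone energy stability of
magnetohydrodynamics Couette and Hartmann flows, arXiv:2304.11421.

\bibitem{st} M.~Sermange and R.~Temam, Some mathematical questions
related to the MHD equations, {\em Comm. Pure Appl. Math.} {\bf 36}
(1983).

\bibitem{serrin} J.~Serrin, The initial value problem for the
Navier--Stokes equations, in {\em Nonlinear Problems}, University of
Wisconsin Press, 1963.

\bibitem{shercliff} J.~A.~Shercliff, Steady motion of conducting fluids
in pipes under transverse magnetic fields, {\em Proc. Cambridge Philos.
Soc.} {\bf 49} (1953).

\end{thebibliography}

\end{document}
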